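\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ifin}{I_{\mathrm{finite}}}
\newcommand{\tame}{\mathcal A^{\mathrm{tame}}_{X,\mu}}
\begin{document}

\title[The Felder--Kazhdan regularization formulae]{A short proof of
  the Felder--Kazhdan regularization formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorems of Felder and Kazhdan on
  finite parts of integrals that diverge along a submanifold. The
  cutoff expansion, the continuation of the zeta function and the
  three formulae for the finite part are read off from one
  identity. The residue map is obtained by differentiating the
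  equation that defines tame singularities. The same calculation,
  combined with a division lemma, shows that the tame subcomplex is
  quasi-isomorphic to the whole complex, without computing the
  cohomology of either.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
There are two classical ways of assigning a number to an integral that
diverges. Hadamard \cite{Hadamard} removed a neighbourhood of the
singular set and discarded the terms that blow up as it shrinks. Riesz
\cite{Riesz} inserted a complex power and continued analytically in
the exponent. Both methods need a function measuring the distance to
the singular set, and on a manifold no such function is
preferred. Motivated by string perturbation theory, Felder and Kazhdan
\cite{FK1,FK} determined how the answer changes with this function. The
purpose of this note is to give a shorter proof of the main results of
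\cite{FK}.

Let $X$ be an oriented manifold of dimension $n$ and $Y$ a closed
submanifold of codimension $m\geq1$. Fix a {\em nonnegative
  Morse--Bott function} $\mu$, that is, a smooth function $\mu\geq0$
with zero set $Y$ whose Hessian has rank $m$ along $Y$. The sheaf
$\mathcal A_{X,\mu}$ consists of the smooth forms off $Y$ that locally
become smooth across $Y$ when multiplied by a power of $\mu$. It is a
complex under $d$. Supports are always taken in $X$. The main theorem
is Theorem 1.1 of \cite{FK}, which we state together with the
existence assertions on which it rests.

\begin{theorem}[Felder--Kazhdan]\label{t-1}
  Let $\omega$ and $\psi$ be compactly supported sections of
  $\mathcal A_{X,\mu}$ of degrees $n$ and $n-1$. Choose an integer
  $N\geq0$ such that $\mu^N\omega$ is smooth and put $K=2N-m$. Then,
  as $\epsilon\to0$,
  \begin{equation}\label{e-cutoff}
    \int_{\mu\geq\epsilon^2}\omega
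    =\sum_{k=1}^{K}I_{-k}(\mu,\omega)\epsilon^{-k}
    +I_0(\mu,\omega)\log\frac1\epsilon+\Ifin(\mu,\omega)+O(\epsilon).
  \end{equation}
  The function $\zeta(s;\mu,\omega)=\int_X\mu^{s/2}\omega$,
  holomorphic for $\mathrm{Re}\,s>K$, continues meromorphically to
  $\mathbb C$. Its poles are simple and lie among $K,K-2,\dots$. Its
  residue is $kI_{-k}$ at $s=k$ for $1\leq k\leq K$, and $I_0$ at
  $s=0$; in particular $I_{-k}=0$ if $k\geq0$ and $k-m$ is
  odd. Moreover:
  \begin{enumerate}
  \item[(i)] $\displaystyle\Ifin(\mu,\omega)=\lim_{s\to0}
    \bigl(\zeta(s;\mu,\omega)-I_0(\mu,\omega)/s\bigr)$.
  \item[(ii)] If $\varphi$ is a smooth real function on $X$, then
    $I_0(e^{2\varphi}\mu,\omega)=I_0(\mu,\omega)$ and
    \[
      \Ifin(e^{2\varphi}\mu,\omega)
      =\Ifin(\mu,\omega)+I_0(\mu,\varphi\,\omega).
    \]
  \item[(iii)] With $\theta=d\mu/2\mu$, we have $I_0(\mu,d\psi)=0$ and
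    \[
      \Ifin(\mu,d\psi)=-I_0(\mu,\theta\wedge\psi)
      =(-1)^nI_0(\mu,\psi\wedge\theta).
    \]
  \end{enumerate}
\end{theorem}

The proof is in Section \ref{s-2}. In the arXiv version of \cite{FK},
part (iii) is stated without the factor $(-1)^n$, although the proof
there arrives at $-I_0(\mu,\theta\wedge\psi)$. The factor is needed,
see Remark \ref{r-sign}.

For odd $m$ the map $I_0$ is zero. For $m=2r$ the second theorem of
\cite{FK} computes it. A section $\omega$ of $\mathcal A_{X,\mu}$ is
called {\em tame} if both $\mu^r\omega$ and
$\mu^{r-1}d\mu\wedge\omega$ are smooth. We write $\tame$ for the sheaf
of tame forms, $i\colon Y\to X$ for the inclusion, $\mathcal A_Y$ for
the de Rham complex of $Y$ and $\mathrm{or}_Y$ for its orientation
bundle.

\begin{theorem}[Felder--Kazhdan]\label{t-2}
  Let $m=2r$. Then $\tame$ is a subcomplex of $\mathcal A_{X,\mu}$.
  \begin{enumerate}
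  \item[(i)] There is exactly one morphism of graded sheaves
    \[
      R\colon\tame\to i_*(\mathrm{or}_Y\otimes\mathcal A_Y[-m])
    \]
    satisfying
    \begin{equation}\label{e-res}
      I_0(\mu,\omega\wedge\phi)=\int_YR(\omega)\wedge i^*\phi
    \end{equation}
    for all global tame $\omega$ and all smooth compactly supported
    $\phi$ of complementary degree. It is $C^\infty_X$-linear and
    commutes with $d$.
  \item[(ii)] The inclusion of $\tame$ in $\mathcal A_{X,\mu}$ induces
    an isomorphism of cohomology sheaves.
  \end{enumerate}
\end{theorem}

This is proved in Section \ref{s-3}. From the literature we use only
the Morse--Bott lemma and the formulae of Taylor and Stokes.

Let us describe what is saved. In \cite{FK} the cutoff integral and
the zeta function are expressed through integrals over the level sets
of $\mu$, whose regularity and parity are established first. The two
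are then expanded separately, and the resulting formulae for their
constant terms are matched. Parts (ii) and (iii) of Theorem \ref{t-1}
require further arguments. We make a single calculation instead. We
split the zeta integral of a holomorphic family $\omega_s$ at
$\mu=\epsilon^2$ and leave $\epsilon$ free. Read as a function of $s$,
the resulting identity is the meromorphic continuation. Its constant
term at $s=0$, read as a function of $\epsilon$, is \eqref{e-cutoff}
with the finite part already identified. Parts (i), (ii) and (iii) are
then the cases
\[
  \omega_s=\omega,\qquad \omega_s=e^{s\varphi}\omega,\qquad
  \omega_s=d\psi+s\,\theta\wedge\psi .
\]
For Theorem \ref{t-2} we differentiate the tameness condition in the
normal directions. The first derivatives give $R$, and the Laplacian
shows that $R$ commutes with $d$. The same formula lets us lower the
order of any pole down to $r$ by subtracting exact forms. This
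replaces the Appendix of \cite{FK}, which computes the cohomology in
eight lemmas using flat forms, Borel's lemma, formal power series and
averaging over $\mathrm{SO}(m)$.

Our contribution is the economy of the argument; its ingredients are
known. Continuation by splitting the integral and subtracting a Taylor
polynomial is the method of \cite{GS}, Chapter I, \S3. Formula
\eqref{e-family} below is the analogue of a formula of Paycha and
Scott \cite{PS} for holomorphic families of symbols, and they already
use theirs as a common source of defect formulae. The factor
$e^{s\varphi}$ and Stokes's formula for $\mu^{s/2}\psi$ are used in
\cite{FK}, from which we also take the local expression for $R$ and
its gluing by uniqueness. For manifolds with boundary, the analogues
of (i) and (ii) are in Albin \cite{Albin}, \S2.2, who credits the
latter to Melrose and Nistor. Lennartsson \cite{Len} and Svensson
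\cite{Sv1} treat singular complex subvarieties by repeated integration
by parts; Svensson also uses resolution of singularities and a zeta
function of two variables. Lowering the order of a pole by division is
the method of Griffiths \cite{Griffiths}, and the division lemma is a
case of one due to de Rham \cite{deRham}; we prove it in the
Appendix. A reduction of top degree forms to tame forms along complex
divisors appears in \cite{Sv2}.

\section{Holomorphic families of divergent integrals}\label{s-2}
\subsection{Charts and families}
The Morse--Bott lemma, see \cite{BH}, says that near each point of $Y$
there are coordinates $(x,y)\in\mathbb R^m\times\mathbb R^{n-m}$,
centred at that point, in which $\mu=|x|^2$. Write
$dx=dx_1\wedge\dots\wedge dx_m$ and
$dy=dy_1\wedge\dots\wedge dy_{n-m}$. Changing the sign of $x_1$ if
necessary, we make $dx\wedge dy$ positive. By a {\em chart} we mean
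such a coordinate system.

\begin{definition}
  A {\em holomorphic family} is a family $(\omega_s)_{s\in\mathbb C}$
  of $n$-forms on $X\smallsetminus Y$ such that, for a fixed $N$, the
  form $\mu^N\omega_s$ is smooth jointly in $s$ and the point of $X$,
  holomorphic in $s$, and supported in a compact set independent of
  $s$. We put $K=2N-m$ and $\dot\omega_0=\partial_s\omega_s|_{s=0}$.
\end{definition}

The coefficients of an expansion \eqref{e-cutoff} are unique, hence
linear in $\omega$.

\subsection{The splitting identity}
\begin{prop}\label{p-family}
  Let $(\omega_s)$ be a holomorphic family. Then $\omega_0$ has an
  expansion \eqref{e-cutoff}. The function
  $Z(s)=\int_X\mu^{s/2}\omega_s$, holomorphic for $\mathrm{Re}\,s>K$,
  continues meromorphically to $\mathbb C$, with only simple poles,
  lying among $K,K-2,\dots$. For $1\leq k\leq K$ its residue at $k$ is
  $kI_{-k}(\mu,\omega_k)$, and near $s=0$
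  \begin{equation}\label{e-family}
    Z(s)=\frac{I_0(\mu,\omega_0)}s+\Ifin(\mu,\omega_0)
    +I_0(\mu,\dot\omega_0)+O(s).
  \end{equation}
\end{prop}

\begin{proof}
  If the family is supported away from $Y$, then $Z$ is entire and the
  cutoff integrals are constant for small $\epsilon$, so the claims
  are clear. By a finite partition of unity we may thus assume that it
  is supported in a chart. Then
  $\omega_s=|x|^{-2N}f_s\,dx\wedge dy$, and we extend $f_s$ by zero to
  $\mathbb R^n$.

  Fix an integer $L>\max(K,0)$. Taylor's formula in $x$ gives
  $f_s=\sum_{\ell<L}f_{s,\ell}+g_s$, where $f_{s,\ell}$ is a
  homogeneous polynomial of degree $\ell$ in $x$ and
  $|g_s|\leq C|x|^L$, locally uniformly in $s$. All terms are
  holomorphic in $s$ and vanish for $y$ outside a fixed compact
  set. Put
  \[
    c_{K-\ell}(\omega_s)=\int_{\mathbb R^{n-m}}\int_{S^{m-1}}
    f_{s,\ell}(u,y)\,du\,dy,
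  \]
  with $du$ the usual measure on the unit sphere, and put $c_k=0$ for
  $k>K$. For odd $\ell$ the integrand is odd in $u$, so
  $c_{K-\ell}=0$.

  Split the integral $Z(s)$ at $|x|=\epsilon$. In polar coordinates
  the contribution of $f_{s,\ell}$ to the inner part is
  $c_{K-\ell}(\omega_s)\int_0^\epsilon t^{s-K+\ell-1}dt$. Hence, for
  $\mathrm{Re}\,s>K$ and every $\epsilon>0$,
  \begin{equation}\label{e-split}
    \begin{split}
      Z(s)=\int_{\mu\geq\epsilon^2}\mu^{s/2}\omega_s
      &+\sum_{K-L<k\leq K}c_k(\omega_s)\frac{\epsilon^{s-k}}{s-k}\\
      &+\int_{|x|<\epsilon}|x|^{s-2N}g_s\,dx\,dy.
    \end{split}
  \end{equation}
  The first integral is entire. The last is holomorphic for
  $\mathrm{Re}\,s>K-L$, and at $s=0$ it is
  $O(\epsilon^{L-K})=O(\epsilon)$. As $L$ is arbitrarily large, this
  continues $Z$ to $\mathbb C$, with the stated poles and with residue
  $c_k(\omega_k)$ at $k$.

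  The constant Laurent coefficient $Z_0$ of $Z$ at $s=0$ does not
  depend on $\epsilon$. Taking this coefficient in \eqref{e-split},
  where the terms with $k<0$ contribute $O(\epsilon)$, we get
  \[
    Z_0=\int_{\mu\geq\epsilon^2}\omega_0
    -\sum_{k=1}^K\frac{c_k(\omega_0)}k\,\epsilon^{-k}
    +c_0(\omega_0)\log\epsilon+c_0(\dot\omega_0)+O(\epsilon).
  \]
  This is \eqref{e-cutoff} for $\omega_0$, with
  \[
    I_{-k}=c_k/k,\qquad I_0=c_0,\qquad
    \Ifin(\mu,\omega_0)=Z_0-c_0(\dot\omega_0).
  \]
  The first two equalities hold for $\omega_k$ and $\dot\omega_0$ as
  well, since each of these forms is the initial member of a constant
  family. The residue formula and \eqref{e-family} follow.
\end{proof}

For later use we record the equality $I_0=c_0$ in the case $m=2r$,
$N=r$, where $K=0$. If $f$ is smooth with compact support in a chart,
then
\begin{equation}\label{e-log}
  I_0(\mu,\mu^{-r}f\,dx\wedge dy)=v\int f(0,y)\,dy,\qquad
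  v=\mathrm{vol}(S^{m-1})=\frac{2\pi^r}{(r-1)!}.
\end{equation}

\subsection{Three families}
\begin{proof}[Proof of Theorem \ref{t-1}]
  Proposition \ref{p-family} for the constant family $\omega_s=\omega$
  gives (i) and all assertions preceding it.

  For (ii) take $\omega_s=e^{s\varphi}\omega$. Then
  $\dot\omega_0=\varphi\,\omega$ and
  $Z(s)=\zeta(s;e^{2\varphi}\mu,\omega)$. By (i) for the Morse--Bott
  function $e^{2\varphi}\mu$, the residue and the constant term in
  \eqref{e-family} are $I_0(e^{2\varphi}\mu,\omega)$ and
  $\Ifin(e^{2\varphi}\mu,\omega)$.

  For (iii) take $\omega_s=d\psi+s\,\theta\wedge\psi$, so that
  $\mu^{s/2}\omega_s=d(\mu^{s/2}\psi)$. For large $\mathrm{Re}\,s$ the
  form $\mu^{s/2}\psi$ is $C^1$ on $X$ with compact support, so $Z=0$
  by Stokes's formula. Thus the residue $I_0(\mu,d\psi)$ and the
  constant term $\Ifin(\mu,d\psi)+I_0(\mu,\theta\wedge\psi)$ in
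  \eqref{e-family} both vanish.
\end{proof}

\begin{remark}\label{r-sign}
  Let $X=\mathbb R^3$ with cylindrical coordinates $(t,\vartheta,y)$,
  and $\mu=t^2$. Take $\psi=\chi(t)h(y)\,d\vartheta\wedge dy$, where
  $\chi$ and $h$ are smooth with compact support, $\chi=1$ near $0$
  and $\int h=1$. Then $\Ifin(\mu,d\psi)=\int_Xd\psi=-2\pi$, whereas
  $I_0(\mu,\psi\wedge\theta)=2\pi$. So the factor $(-1)^n$ in (iii)
  cannot be omitted.
\end{remark}

\section{Differential forms with tame singularities}\label{s-3}
From now on $m=2r$ and $\xi=\frac12d\mu$. For a section $\omega$ of
$\mathcal A_{X,\mu}$ and an integer $p\geq1$, put $\sigma=\mu^p\omega$
and $\tau=\mu^{p-1}\xi\wedge\omega$. Then
\begin{equation}\label{e-st}
  \xi\wedge\sigma=\mu\,\tau,\qquad \mu^pd\omega=d\sigma-2p\,\tau.
\end{equation}
By the second equation with $p=r$, the form $\omega$ is tame if and
only if $\mu^r\omega$ and $\mu^rd\omega$ are smooth. Hence $\tame$ is
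a subcomplex.

\subsection{The leading term}
In a chart we have $\xi=\sum_jx_jdx_j$. We write
$\partial_j=\partial/\partial x_j$, acting on the coefficients of a
form, and $\iota_j$ for contraction with $\partial_j$. The notation
$\gamma|_{x=0}$ means that we set $x=0$ in the coefficients of
$\gamma$ but keep the $dx_j$.

\begin{lemma}\label{l-lead}
  Suppose that $\mu^p\omega$ and $\mu^pd\omega$ are smooth on an open
  subset $V$ of a chart. Then $\tau$ is smooth, and there is a unique
  smooth form $a$ on $V\cap Y$ such that
  \[
    (\mu^p\omega)|_{x=0}=dx\wedge a.
  \]
  It satisfies
  \[
    (\mu^pd\omega)|_{x=0}=dx\wedge da+(m-2p)\,\tau|_{x=0}.
  \]
\end{lemma}

\begin{proof}
  The second equation in \eqref{e-st} shows that $\tau$ is smooth. The
  first reads
  \[
    \sum_jx_j\,dx_j\wedge\sigma=|x|^2\tau.
  \]
  Applying $\partial_j$ at $x=0$ gives $dx_j\wedge\sigma|_{x=0}=0$ for
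  every $j$, so $\sigma|_{x=0}=dx\wedge a$. Applying
  $\frac12\sum_j\partial_j^2$ gives
  $\sum_jdx_j\wedge\partial_j\sigma=m\,\tau$ at $x=0$. The derivatives
  in $y$ contribute $dx\wedge da$ to $(d\sigma)|_{x=0}$, since $m$ is
  even. Thus $(d\sigma)|_{x=0}=dx\wedge da+m\,\tau|_{x=0}$, and it
  remains to subtract $2p\,\tau$.
\end{proof}

\subsection{The residue map}
\begin{proof}[Proof of Theorem \ref{t-2} (i)]
  For $\omega$ tame on an open subset $V$ of a chart, apply Lemma
  \ref{l-lead} with $p=r$ and set $R(\omega)=v\,a$, trivializing
  $\mathrm{or}_Y$ by $dy$. This map is $C^\infty_X$-linear, and it
  commutes with $d$ because $m-2r=0$.

  If $\phi$ has compact support in $V$, then
  $\omega\wedge\phi=\mu^{-r}f\,dx\wedge dy$ with
  $f(0,y)\,dy=a\wedge i^*\phi$. So \eqref{e-res} is
  \eqref{e-log}. Every compactly supported form on $V\cap Y$ is such an
  $i^*\phi$, so \eqref{e-res} determines $R(\omega)$. The local maps
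  therefore agree on overlaps and define $R$, which is zero off $Y$. A
  partition of unity gives \eqref{e-res} for all $\phi$, both sides
  being zero when $\phi$ is supported off $Y$.

  Finally, \eqref{e-res} determines $R$ on global sections. Every tame
  germ comes from a global section, by multiplication with a bump
  function, so $R$ is unique.
\end{proof}

\subsection{Lowering the order of the pole}
For $p>r$ the coefficient $m-2p$ in Lemma \ref{l-lead} is not zero,
and this allows us to remove the leading term. We work with germs at
the centre of a chart.

\begin{lemma}\label{l-lower}
  Let $p>r$, and suppose that $\mu^p\omega$ and $\mu^{p-1}d\omega$ are
  smooth. Then $\mu^{p-1}(\omega-d\psi)$ is smooth for some germ
  $\psi$ of $\mathcal A_{X,\mu}$.
\end{lemma}

\begin{proof}
  Let $a$ be as in Lemma \ref{l-lead}, regarded as a form independent
  of $x$. The form $\nu=\sum_jx_j\,\iota_jdx$ vanishes at $x=0$ and
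  satisfies $d\nu=m\,dx$ and $\xi\wedge\nu=\mu\,dx$. Hence
  \[
    \mu^pd(\mu^{-p}\nu\wedge a)=(m-2p)\,dx\wedge a-\nu\wedge da.
  \]
  Subtracting $d(\mu^{-p}\nu\wedge a)/(m-2p)$ from $\omega$ thus
  preserves the hypotheses and makes $a=0$, that is,
  $\sigma|_{x=0}=0$. Since $(\mu^pd\omega)|_{x=0}=0$, Lemma
  \ref{l-lead} now gives $\tau|_{x=0}=0$.

  We apply the division lemma, Lemma \ref{l-div}, twice. From
  $\xi\wedge\tau=0$ we get $\tau=\xi\wedge\beta$ with $\beta$
  smooth. Then $\xi\wedge(\sigma-\mu\beta)=0$ by \eqref{e-st}, so
  $\sigma=\mu\beta+\xi\wedge\alpha$ with $\alpha$ smooth. As $p>1$, we
  conclude that
  \[
    \omega+\frac{d(\mu^{1-p}\alpha)}{2(p-1)}
    =\mu^{1-p}\Bigl(\beta+\frac{d\alpha}{2(p-1)}\Bigr).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-2} (ii)]
  It suffices to show that the stalks of $\mathcal A_{X,\mu}/\tame$
  are exact. They are zero off $Y$. Let $\omega$ be a germ at a point
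  of $Y$ with $d\omega$ tame. Then $\mu^{p-1}d\omega$ is smooth for
  every $p>r$. Subtracting exact forms does not change $d\omega$, so
  repeated use of Lemma \ref{l-lower} gives a germ $\psi$ with
  $\mu^r(\omega-d\psi)$ smooth. Since
  $\mu^rd(\omega-d\psi)=\mu^rd\omega$ is smooth too, $\omega-d\psi$ is
  tame.
\end{proof}

\appendix
\section{Division: local calculation}
We keep the notation of Section \ref{s-3}.

\begin{lemma}\label{l-div}
  Let $\gamma$ be a smooth form on a ball centred at the origin of
  $\mathbb R^m\times\mathbb R^{n-m}$, with $\gamma|_{x=0}=0$ and
  $\xi\wedge\gamma=0$. Then $\gamma=\xi\wedge\alpha$ for a smooth form
  $\alpha$.
\end{lemma}

\begin{proof}
  The hypotheses hold for each component of $\gamma$ of fixed degree
  $q\leq m$ in the $dx_j$, so we may assume that there is only one. Put
  \[
    \eta=\int_0^1t^{m-q-1}\gamma(tx,y)\,dt,
  \]
  where $tx$ is substituted in the coefficients only. This form is
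  smooth, because $\gamma(tx,y)/t$ is smooth in $(t,x,y)$. It
  satisfies $\xi\wedge\eta=0$ and
  \[
    (m-q)\eta+\sum_jx_j\partial_j\eta
    =\int_0^1\frac d{dt}\bigl(t^{m-q}\gamma(tx,y)\bigr)\,dt=\gamma.
  \]
  Let $\delta=\sum_j\iota_j\partial_j$. Since
  $\sum_j\iota_j(dx_j\wedge\eta)=(m-q)\eta$, the Leibniz rule gives
  \[
    0=\delta(\xi\wedge\eta)
    =(m-q)\eta+\sum_jx_j\partial_j\eta-\xi\wedge\delta\eta
    =\gamma-\xi\wedge\delta\eta.\qedhere
  \]
\end{proof}

\end{document}
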